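\documentclass{article}
\usepackage{amsmath}
\newcommand{\ul}{\underline}

\begin{document}

\begin{center}
{\Large\bf Gluon production on a black nucleus at second order in the projectile density in a quasi-classical approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain in closed form the first projectile saturation correction to quasi-classical gluon production, for transverse momenta $\ell$ well below the saturation momentum of the target. In this limit the projectile quarks leave the target as bare charges with independent colors, and the Yang-Mills equations for two such charges reduce exactly to ordinary differential equations. The correction is a sum over pairs of quarks of one explicit function, for any $N_c$ and any arrangement of the quarks. For a homogeneous projectile with saturation momentum $Q_P$ it multiplies the Kovchegov-Mueller spectrum by $1-Q_P^2/\ell^2$, all infrared logarithms having cancelled. A finite projectile has an additional term, which includes an elliptic anisotropy fixed by its shape. These results are incompatible with $k_\perp$-factorization.
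\end{abstract}

\section{Introduction}

In 1998 Yu.~Kovchegov and A.~Mueller \cite{KM} found the spectrum of gluons produced in a nucleon-nucleus collision in the McLerran-Venugopalan (MV) model \cite{MV}. Their formula contains all powers of the saturation momentum $Q_T$ of the target and one power of the density of the projectile. It was later rederived \cite{DM} from the classical field equations of Ref.~\cite{KMW}. Let $n(\ul b)$ be the number of projectile valence quarks per unit area, and let $Q_P^2(\ul b)=4\pi\alpha^2n(\ul b)$ as in Ref.~\cite{CKW}. For $\ell\ll Q_T$ only Eq.~(59) of Ref.~\cite{KM} survives, and
\begin{equation}
\frac{dN}{d^2b\,d^2\ell\,dy}=\frac{\alpha C_F}{\pi^2}\,\frac{n}{\ell^2}
=\frac{C_F}{4\pi^3\alpha}\,\frac{Q_P^2}{\ell^2}. \tag{1}
\end{equation}
Corrections in the projectile density are most important in this region, since they grow as $\ell$ decreases.

It has proved difficult to go beyond first order in $Q_P^2$. An ansatz for nucleus-nucleus collisions was proposed in Ref.~\cite{K00}, and an approximation with linear evolution after the collision in Ref.~\cite{BM}. The full problem has been solved only numerically \cite{KV,BLM}. The calculation of the $Q_P^4$ term, the first saturation correction, was begun by Balitsky \cite{Bal} and by Chirilli, Kovchegov and Wertepny \cite{CKW}. Li and Skokov \cite{LS12} completed the amplitudes, and expressed the correction as multiple momentum integrals over products of up to four Wilson lines. They then studied its average numerically in a dipole approximation \cite{LS3}. They found a behavior close to $1/\ell^4$ at small $\ell$, and pointed to $Q_P\ll\ell\ll Q_T$ as the region where the correction is useful. To our knowledge the complete coefficient of $1/\ell^4$ has not been determined.

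In this paper we calculate the first saturation correction in the black limit, $Q_T\to\infty$ at fixed $\ell$ and for a fixed projectile. We make no large-$N_c$ or logarithmic approximation. The physical picture is simple. A black target scatters every gluon of the projectile to momenta of order $Q_T$, and it randomizes the color of each valence quark. Each quark then rebuilds its field, which appears as a shock wave spreading from its transverse position. The correction comes from the collisions of these waves in pairs.

In Sec.~2 we solve the collision of two such waves to all orders in their charges, in terms of the ordinary differential equations (14). At the order needed for the cross section the solution is a single logarithm. The resulting spectrum, given in (21) and (22), holds for any set of quark positions.

In Sec.~3 we average over the positions. For a homogeneous projectile we find
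\begin{equation}
\frac{dN}{d^2b\,d^2\ell\,dy}=\frac{C_F}{4\pi^3\alpha}
\left[\frac{Q_P^2}{\ell^2}-\frac{Q_P^4}{\ell^4}+O(Q_P^6)\right]. \tag{2}
\end{equation}
The square of the order-$g^3$ amplitude is positive and has an infrared logarithm. The interference of the order-$g$ and order-$g^5$ amplitudes cancels the logarithm and reverses the sign. When the projectile is finite the gluons are also refracted as they leave the field. This halves the isotropic part of the correction and produces an elliptic anisotropy, as shown in (27) and (28).

The passage to the black limit rests on a power counting of momentum regions, given in Appendix A. We do not bound its remainder rigorously. From that point to (27) the calculation is explicit. We obtain no new result for $\ell\sim Q_T$, and we do not sum the series in $Q_P^2$.

\section{The gluon field and gluon production for quarks crossing a black nucleus}

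We absorb the coupling $g$ into the fields, so that the Lagrangian is $-F^2/4g^2$, and we set $\alpha=g^2/4\pi$. Fields are real vectors in the adjoint representation, with $(X\times Y)^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+A_\mu\times$. We use proper time $\tau$, space-time rapidity $\eta$ and transverse position $\ul x$.

\subsection{The initial field in the black limit}

The Weizs\"acker-Williams field of quarks at positions $\ul x_j$ is \cite{WW,KM}
\begin{equation}
\ul W(\ul x)=\sum_j R_j(\ul x)\rho_j\,\frac{\ul x-\ul x_j}{|\ul x-\ul x_j|^2},
\qquad
\langle\rho_j^a\rho_k^b\rangle=\frac{2\alpha^2}{N_c}\,\delta_{jk}\delta^{ab}. \tag{3}
\end{equation}
Here $\rho_j^a$ is the classical counterpart of $g^2t^a/2\pi$, and $R_j$ is the color rotation due to the other quarks. In the quasi-classical approximation each $\rho_j$ appears at most twice in the cross section. The first saturation correction therefore consists of the terms of order $\rho_j^2\rho_k^2$ with $j\neq k$.

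After the collision the field is independent of $\eta$ and obeys the source-free Yang-Mills equations. Let $U(\ul x)$ be the adjoint Wilson line of the target. When the pure gauge field of the target is rotated away, the initial conditions at $\tau\to0$ in $A_\tau=0$ gauge are \cite{KMW,DM}
\begin{equation}
\ul A=\ul\zeta\equiv U\ul W,\qquad A_\eta=\frac{\tau^2}{2}E,\qquad
E=U\,\ul\nabla\cdot\ul W-\ul\nabla\cdot\ul\zeta. \tag{4}
\end{equation}
(See Eqs.~(24), (25) and (38) of Ref.~\cite{DM}. The sign of $E$ depends on the orientation of $\eta$ and plays no role.) From (3),
\begin{equation}
E=2\pi\sum_j\rho_j'\,\delta^2(\ul x-\ul x_j)+Ur-\ul\nabla\cdot\ul\zeta,
\qquad \rho_j'=U(\ul x_j)R_j(\ul x_j)\rho_j, \tag{5}
\end{equation}
where $r$ comes from derivatives of the $R_j$ and is locally integrable.

The line $U$ is random, with correlation length $1/Q_T$. Write $\langle U^T(\ul x)U(\ul y)\rangle=S(\ul x-\ul y)$. The Fourier components of $\ul\zeta$ then obey
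\begin{equation}
\langle|\ul{\tilde\zeta}(\ul p)|^2\rangle=\int d^2x\,d^2y\,e^{-i\ul p\cdot(\ul x-\ul y)}
S(\ul x-\ul y)\,\ul W(\ul x)\cdot\ul W(\ul y)=O\!\left(\frac{\ln Q_TL}{Q_T^2}\right), \tag{6}
\end{equation}
with $L$ the infrared cutoff on $\ul W$. The components of $Ur$ vanish as $Q_T\to\infty$ for the same reason. Thus at any fixed momentum only the delta functions in (5) are left.

The components of $\ul\zeta$ with $p\sim Q_T$ are not small, and they could act on the soft field through the nonlinear terms. We show in Appendix A that their effect is suppressed by a power of $Q_T$. The initial conditions in the black limit are then
\begin{equation}
\ul A=0,\qquad E=2\pi\sum_j\rho_j\,\delta^2(\ul x-\ul x_j). \tag{7}
\end{equation}
We have dropped the primes. The rotated charges are independent and again obey (3). This is true even for quarks which formed a color singlet before the collision, because $U$ rotates them independently.

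We read off the spectrum in the wave zone. Let $\tau\to\infty$ with the retarded time $u=\tau-|\ul x|$ and the azimuth $\psi$ of $\ul x$ held fixed. The components $F_{u\eta}$ and $F_{u\psi}$ have finite limits. The energy radiated per unit solid angle at $\eta=0$ is $g^{-2}\int du\,(F_{u\eta}^2+F_{u\psi}^2)$. In the gauge $A_u=0$ these two components describe the two polarizations of free outgoing waves. Using Parseval's theorem and dividing by the gluon energy $\ell$ gives
\begin{equation}
\frac{dN}{d^2\ell\,dy}=\frac{\langle|M_\eta|^2+|M_\psi|^2\rangle}{4\pi^2\alpha\,\ell^2},
\qquad M_\lambda=\int du\,e^{i\ell u}\,\Omega F_{u\lambda}. \tag{8}
\end{equation}
Here $\Omega$ is the rotation to $A_u=0$, defined by $\partial_u\Omega=\Omega\,(A_u\times)$ with $\Omega=1$ at early $u$. A gauge transformation only rotates $M_\lambda$ in color, so (8) is gauge invariant.

\subsection{Exact solution for two charges}

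The Yang-Mills equations are conformally invariant, so we may divide the Minkowski metric by $\tau^2$. This gives $d\eta^2$ plus the three-dimensional de Sitter metric $(-d\tau^2+d\ul x^2)/\tau^2$, a device used for hydrodynamics in Ref.~\cite{GY}. With $\phi=A_\eta$, and with indices referring to the three-dimensional metric, the equations are
\begin{equation}
D^\mu D_\mu\phi=0,\qquad D^\mu F_{\mu\nu}=\phi\times D_\nu\phi. \tag{9}
\end{equation}

Put the two quarks at $\ul x_1=\ul d/2$ and $\ul x_2=-\ul d/2$, and define
\begin{equation}
s_j=\frac{\tau^2-|\ul x-\ul x_j|^2}{\tau d}. \tag{10}
\end{equation}
Differentiation gives
\begin{equation}
\nabla s_j\cdot\nabla s_j=-s_j^2,\qquad \nabla s_1\cdot\nabla s_2=-2-s_1s_2,\qquad
\nabla^\mu\nabla_\mu s_j=-3s_j. \tag{11}
\end{equation}
Hence $\nabla^\mu\nabla_\mu\theta(s_j)=0$. The field $\phi=\rho_j\theta(s_j)$, $A_\mu=0$ has a single color direction and therefore solves (9) exactly. It is the point limit of an expanding electric flux tube \cite{FI}. As $\tau\to0$ it becomes $\pi\tau^2\rho_j\delta^2(\ul x-\ul x_j)$, as (7) requires. It gives $|M_\eta|^2=\rho_j^2$, and since $\langle\rho_j^2\rangle=4\alpha^2C_F$, Eq.~(8) reproduces (1).

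By causality the sum of two such fields is the solution everywhere except where both $s_1$ and $s_2$ are positive. In that region we introduce coordinates $\xi,\beta,\chi$ by
\[
s_{1,2}=\sqrt\xi\,e^{\pm\beta},\qquad
X+iY\equiv\frac{\tau^2-\ul x^2+d^2/4}{\tau d}+\frac{i x_n}{\tau}=\sqrt{1+\xi}\,e^{i\chi},
\]
where $x_n$ is the component of $\ul x$ normal to $\ul d$. One checks that $X^2+Y^2=1+s_1s_2$ and that the de Sitter metric equals
\begin{equation}
-ds_1ds_2+dX^2+dY^2=-\frac{d\xi^2}{4\xi(1+\xi)}+\xi\,d\beta^2+(1+\xi)\,d\chi^2. \tag{12}
\end{equation}
The metric and the two incoming waves are invariant under shifts of $\beta$ and $\chi$. We therefore take
\begin{equation}
\phi=\phi(\xi),\qquad A=a(\xi)\,d\beta=\frac{a}{2\xi}\,(s_2\,ds_1-s_1\,ds_2),\qquad
F=-\dot a\,ds_1\wedge ds_2, \tag{13}
\end{equation}
with a dot for $d/d\xi$. The determinant of (12) is constant. The scalar equation and the $\beta$ component of the vector equation in (9) become
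\begin{equation}
4\xi\frac{d}{d\xi}\big[\xi(1+\xi)\dot\phi\big]=a\times(a\times\phi),\qquad
4\xi\frac{d}{d\xi}\big[(1+\xi)\dot a\big]=\phi\times(\phi\times a). \tag{14}
\end{equation}
The $\chi$ component is trivial. The $\xi$ component is the constraint $a\times\dot a+\xi\,\phi\times\dot\phi=0$. By (14) and the Jacobi identity, $1+\xi$ times its left-hand side is constant. The constraint therefore holds for every regular solution with $a(0)=0$.

We now show that the solution joins the incoming waves when
\begin{equation}
\phi(0)=\rho_1+\rho_2,\qquad a(0)=0,\qquad \dot a(0)=\tfrac12\,\rho_1\times\rho_2. \tag{15}
\end{equation}
These have the form of the matching conditions of Ref.~\cite{KMW}, here applied to a second collision. We must check that (9) has no delta function on the front $s_1=0$, $s_2>0$.

On this front $A$ is proportional to $ds_1$, so its jump adds no delta function to $F$. Also, (11) gives $A\cdot\nabla s_1=a\,s_1/\xi$ and $\nabla\xi\cdot\nabla s_1=-2s_1(1+\xi)$, both of which vanish there. Together with $\nabla^\mu\nabla_\mu\theta(s_j)=0$ and the value of $\phi(0)$, this removes all singular terms from the scalar equation, including those at $s_1=s_2=0$. The singular terms on the two sides of the vector equation are
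\[
\delta(s_1)\,\nabla^\mu s_1\,F_{\mu\nu}=-2\dot a(0)\,\delta(s_1)\,\partial_\nu s_1
\qquad\mbox{and}\qquad \rho_2\times\rho_1\,\delta(s_1)\,\partial_\nu s_1 .
\]
They are equal by (15). The front $s_2=0$ gives the same condition. The only ambiguous product, $\theta(s_j)\delta(s_j)$, multiplies $\rho_j\times\rho_j=0$.

Eqs.~(14) and (15) fix the power series of $a$ and $\phi$ in $\xi$ uniquely, and give the field to all orders in $\rho_1$ and $\rho_2$. With $w=\rho_1\times\rho_2$, the right-hand sides of (14) are of fifth and fourth order in the charges, so that
\begin{equation}
a=\tfrac12\,w\ln(1+\xi)+O(\rho^4),\qquad \phi=\rho_1+\rho_2+O(\rho^5). \tag{16}
\end{equation}
This contains both the order-$g^3$ and the order-$g^5$ amplitudes.

\subsection{The spectrum of produced gluons}

Measure $\psi$ from the direction of $\ul d$, and set
\[
c=\cos\psi,\qquad z=2u/d,\qquad \kappa=\ell d/2 .
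\]
In the wave zone (10) becomes $s_{1,2}=z\pm c$. The interaction region is $z>|c|$. There $\xi=z^2-c^2$, $\partial_z\beta=-c/\xi$ and $ds_1\wedge ds_2=2\sin\psi\,dz\wedge d\psi$. The rotation $\Omega$ equals one until the second front has passed. Eq.~(8) now gives the exact amplitudes
\begin{align}
M_\eta&=\rho_1e^{-i\kappa c}+\rho_2e^{i\kappa c}
+\int_{|c|}^\infty dz\,e^{i\kappa z}\,\Omega\Big[2z\dot\phi-\frac{c}{\xi}\,a\times\phi\Big],\notag\\
M_\psi&=-2\sin\psi\int_{|c|}^\infty dz\,e^{i\kappa z}\,\Omega\,\dot a. \tag{17}
\end{align}
Inserting (16), and using $\Omega=1+O(\rho^2)$, we have through third order
\begin{equation}
M_\eta=\rho_1e^{-i\kappa c}+\rho_2e^{i\kappa c}-\frac c2\,K\,w\times(\rho_1+\rho_2),
\qquad M_\psi=-\sin\psi\,I\,w, \tag{18}
\end{equation}
where
\begin{equation}
I=\int_{|c|}^\infty\frac{dz\,e^{i\kappa z}}{z^2+\sin^2\psi},\qquad
K=\int_{|c|}^\infty dz\,e^{i\kappa z}\,\frac{\ln(z^2+\sin^2\psi)}{z^2-c^2}. \tag{19}
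\end{equation}
The color products we need are $\rho_j\cdot(w\times\rho_j)=0$ and $\rho_2\cdot(w\times\rho_1)=-\rho_1\cdot(w\times\rho_2)=w^2$. Through fourth order they give
\begin{equation}
|M_\eta|^2+|M_\psi|^2=|\rho_1e^{-i\kappa c}+\rho_2e^{i\kappa c}|^2+w^2\,\Phi(\ul\ell,\ul d), \tag{20}
\end{equation}
with
\begin{equation}
\Phi(\ul\ell,\ul d)=\sin^2\psi\;|I|^2-2\cos\psi\,\sin(\kappa\cos\psi)\;{\rm Im}\,K. \tag{21}
\end{equation}
The first term of $\Phi$ is the square of the order-$g^3$ amplitude. The second is the interference of the order-$g$ and order-$g^5$ amplitudes.

Now take $N_q$ quarks. A term of the cross section in which some charge occurs only once averages to zero. Terms of higher order in a single charge are absent, since the one-quark solution is linear. At fourth order only the terms $\rho_j^2\rho_k^2$ remain, and each can be found by setting the other charges to zero. From (3), $\langle w^2\rangle=2\alpha^2\langle\rho_j^2\rangle$. We arrive at
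\begin{equation}
\frac{dN}{d^2\ell\,dy}=\frac{\alpha C_F}{\pi^2\ell^2}
\Big[N_q+\alpha^2\sum_{j\neq k}\Phi(\ul\ell,\ul x_j-\ul x_k)\Big], \tag{22}
\end{equation}
where the sum is over ordered pairs. This is the complete first saturation correction in the black limit.

The limit $\kappa\to0$ provides a check on the relative sign and size of the two nonlinear terms in (18). For $0\le\psi\le\pi/2$ one finds $I\sin\psi=\psi$. An integration by parts gives $cK=\int_0^\infty d\xi\,\beta/(1+\xi)$ with $\sinh\beta=c/\sqrt\xi$. It follows that $\partial(cK)/\partial c=2I$, or $cK=\pi^2/4-\psi^2$. At zero frequency $M_\eta$ and $M_\psi$ are the potentials left behind after the radiation has passed, and these should be a pure gauge. Eq.~(18) indeed gives $\partial_\psi M_\eta+M_\psi\times M_\eta=0$ through third order. We also see that $\Phi\to\psi^2$, so that two quarks closer than $1/\ell$ radiate more than two isolated quarks.

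\section{The produced gluon distribution in nucleus-nucleus collisions}

We now suppose that the quarks are distributed independently, with a smooth density $n(\ul b)$ which varies on a scale $R\gg1/\ell$. The sum in (22) becomes $\int d^2x_1d^2x_2\,n(\ul x_1)n(\ul x_2)\,\Phi$. Wick's theorem gives the same expression for the Gaussian charges of the MV model.

\subsection{A projectile of finite size}

Let $q(\ul p)$ be the Fourier transform of $Q_P^2(\ul b)$, and let $\tilde\Phi(\ul p)$ be that of $\Phi$ with respect to $\ul d$. Then
\begin{equation}
\frac{dN}{d^2\ell\,dy}=\frac{C_F}{4\pi^3\alpha\,\ell^2}
\left[\int d^2b\,Q_P^2+\frac1{4\pi}\int\frac{d^2p}{(2\pi)^2}\,|q(\ul p)|^2\,\tilde\Phi(\ul p)\right]. \tag{23}
\end{equation}
We need $\tilde\Phi$ for $p\sim1/R\ll\ell$, and hence $\Phi$ at large $\kappa$. Integrating (19) by parts gives $|I|^2=\kappa^{-2}+O(\kappa^{-3})$ and $K=e^{i\kappa|c|}(i/\kappa+|c|/\kappa^2)+O(\kappa^{-3})$, uniformly in $\psi$. Since $2\kappa c=\ul\ell\cdot\ul d$,
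\begin{equation}
\Phi=-\frac{\cos2\psi}{\kappa^2}-\frac{c}{\kappa}\sin(\ul\ell\cdot\ul d)
+\frac{c^2}{\kappa^2}\cos(\ul\ell\cdot\ul d)+O(\kappa^{-3}). \tag{24}
\end{equation}
The first term is the sum of $\sin^2\psi/\kappa^2$ from the square and $-\cos^2\psi/\kappa^2$ from the interference. Each of these alone would give $\ln\ell R$, but their sum has zero angular average.

The transforms of the oscillating terms in (24) are singular only at $\ul p=\pm\ul\ell$, and the remainder is integrable. Their contributions to $\tilde\Phi$ are therefore continuous at $\ul p=0$. Let $\varphi$ be the angle between $\ul p$ and $\ul\ell$. The transform of $\cos2\psi/d^2$ is $-2\pi\cos2\varphi\int_0^\infty J_2(x)\,dx/x=-\pi\cos2\varphi$. Thus, as $p/\ell\to0$,
\begin{equation}
\tilde\Phi(\ul p)\to\frac4{\ell^2}\,\big[\,{\cal J}+\pi\cos2\varphi\,\big]. \tag{25}
\end{equation}
A rotationally symmetric cutoff on $\ul d$ isolates the constant ${\cal J}$. In Appendix B we find
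\begin{equation}
{\cal J}=\lim_{\epsilon\to0}\int_0^{2\pi}d\psi\int_0^\infty\kappa\,d\kappa\,e^{-\epsilon\kappa}\,\Phi=-\frac\pi2. \tag{26}
\end{equation}
For $\ell R\gg1$ the spectrum is therefore
\begin{equation}
\frac{dN}{d^2\ell\,dy}=\frac{C_F}{4\pi^3\alpha}
\left[\int d^2b\left(\frac{Q_P^2}{\ell^2}-\frac{Q_P^4}{2\ell^4}\right)
+\frac1{\ell^4}\int\frac{d^2p}{(2\pi)^2}\,|q(\ul p)|^2\cos2\varphi\right]. \tag{27}
\end{equation}

The last term depends on the shape of the projectile, and it is not suppressed by powers of $1/\ell R$. Suppose $Q_P^2$ is any function of $b_x^2/R_x^2+b_y^2/R_y^2$. After the integration over $|\ul p|$, the azimuth $\theta$ of $\ul p$ has the weight $(R_x^2\cos^2\theta+R_y^2\sin^2\theta)^{-1}$. The mean of $\cos2\theta$ with this weight is $(R_y-R_x)/(R_y+R_x)$. The elliptic coefficient of the single gluon spectrum with respect to the $x$-axis is then
\begin{equation}
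v_2(\ell)=\frac1{2\ell^2}\,\frac{\int d^2b\,Q_P^4}{\int d^2b\,Q_P^2}\;\frac{R_y-R_x}{R_y+R_x}. \tag{28}
\end{equation}
More gluons leave along the short axis. Anisotropy correlated with the geometry has been seen before in numerical solutions \cite{KNV} and in expansions at small $\tau$ \cite{CCM}. Eq.~(28) gives it analytically for the outgoing gluons.

\subsection{Refraction of the gluons and the homogeneous projectile}

The shape dependence in (27) comes from fields of wavelength $R$, in which the produced gluon moves according to geometrical optics. We can therefore calculate it a second time without using the solution of Sec.~2.2.

A gluon in a slowly varying $A_\eta=\phi$ has energy $\omega^2=\ell^2-(\phi\times)^2/\tau^2$. The number of gluons is conserved in such a field, and to relative order $1/\ell^2$ their spectrum changes only through the mean force. The coupling of the gluon's spin to the field mixes the two polarizations. At first order the force it exerts averages to zero over color, and at second order that force is smaller by $1/\ell R$. Averaging over colors with $\phi=\sum_j\rho_j\theta(s_j)$ leaves an effective mass
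\begin{equation}
m^2(\tau,\ul x)=\frac{2\alpha^2}{\tau^2}\int_{|\ul x-\ul y|<\tau}d^2y\,n(\ul y)
=\int\frac{d^2p}{(2\pi)^2}\,e^{i\ul p\cdot\ul x}\,q(\ul p)\,\frac{J_1(p\tau)}{p\tau}. \tag{29}
\end{equation}
Inside the projectile $m^2$ stays equal to $Q_P^2/2$ until $\tau\sim R$.

A gluon made at $\ul b$ gains the momentum $\Delta\ul\ell=-(2\ell)^{-1}\int_0^\infty d\tau\,\ul\nabla m^2(\tau,\ul b+\tau\ul\ell/\ell)$. Using $\int_0^\infty J_1(x)\sin(x\cos\varphi)\,dx/x=\cos\varphi$ we obtain
\[
\int d^2b\,Q_P^2\,\Delta\ul\ell=\frac1{2\ell^2}\int\frac{d^2p}{(2\pi)^2}\,|q(\ul p)|^2\,\frac{\ul p\,(\ul p\cdot\ul\ell)}{p^2}.
\]
The continuity equation in $\ul\ell$, applied to (1), gives the change in the spectrum,
\begin{align}
\frac{dN_{\rm refr}}{d^2\ell\,dy}
&=-\frac{C_F}{4\pi^3\alpha}\,\ul\nabla_\ell\cdot\left[\frac1{\ell^2}\int d^2b\,Q_P^2\,\Delta\ul\ell\right]\notag\\
&=\frac{C_F}{4\pi^3\alpha}\,\frac1{\ell^4}\int\frac{d^2p}{(2\pi)^2}\,|q(\ul p)|^2\left(\frac12+\cos2\varphi\right). \tag{30}
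\end{align}
The $\cos2\varphi$ term agrees with (27). This is an independent check of the sign and normalization of the correction in (22).

The MV model is usually set up with a translation invariant projectile and an infrared cutoff $\Lambda$, so that $R\to\infty$ is taken before $\Lambda\to0$. To reach that case we remove from $E$ the modes with momenta below $\Lambda$, where $1/R\ll\Lambda\ll\ell$. The correction is quadratic in the covariance of $E$. What is removed is thus the effect of the long-wavelength modes on gluons of momentum near $\ul\ell$, and geometrical optics applies to it.

For $\tau\gg1/\Lambda$ these modes supply all of (29), since $\phi$ is the flux of $E$ through a disk of radius $\tau$. Earlier times contribute a fraction of $\Delta\ul\ell$ which vanishes as $\Lambda R\to\infty$. We must therefore subtract (30) from (27). The shape dependence cancels, as it has to, and the remainder is local:
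\begin{equation}
\frac{dN}{d^2b\,d^2\ell\,dy}=\frac{C_F}{4\pi^3\alpha}\,\frac{Q_P^2}{\ell^2}\left[1-\frac{Q_P^2}{\ell^2}\right]. \tag{31}
\end{equation}
This is (2). It depends neither on $\Lambda$ nor on the profile of the cutoff.

The two results have a simple interpretation. Interactions at times of order $1/\ell$ deplete the spectrum by the fraction $Q_P^2/\ell^2$. If the long-range fields are present, the gluon later leaves a region in which it has mass $m$. On average $\ell^2$ then grows by $m^2=Q_P^2/2$, and this restores half of the depletion. Both (27) and (31) give the coefficient of $Q_P^4$ in the expansion in the projectile density. Higher terms may be enhanced by powers of $Q_PR$ or $Q_P/\Lambda$, and we have not shown them to be small when these parameters are large.

\subsection{Comparison with $k_\perp$-factorization and with earlier results}

A $k_\perp$-factorized spectrum has the form
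\begin{equation}
\frac{dN}{d^2b\,d^2\ell\,dy}=\frac1{\ell^2}\int d^2k\;f_P(\ul\ell-\ul k)\;k^2\tilde S(\ul k). \tag{32}
\end{equation}
The target factor is fixed by the nucleon-nucleus limit \cite{BLM}. Let $f_P$ be any locally integrable function, independent of the target, for which $k^2f_P(\ul k)$ has a limit at large $k$. This includes the Weizs\"acker-Williams and dipole distributions. As $Q_T\to\infty$ the distribution $\tilde S$ keeps a fixed integral and spreads to infinite momenta. The integral in (32) then tends to a constant independent of $\ell$. Thus (32) has no $1/\ell^4$ term in the black limit, and no such $f_P$ can reproduce (31). The failure of factorization was previously known from numerical work \cite{BLM}. Linear evolution of (7) would also give no $1/\ell^4$ term, so in our gauge the whole correction is due to interactions after the collision.

The importance of these interactions and the $1/\ell^4$ behavior agree with Ref.~\cite{LS3}. That paper, which singles out a dominant contribution for numerical evaluation, reports a positive correction, whereas (31) is negative. We have not traced the difference term by term. We note that the first term of (21) alone gives the positive relative correction $(Q_P^2/\ell^2)\ln\ell R$. The negative sign appears only when the interference term is kept in full.

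\vskip 20pt
\noindent{\Large\bf Appendix A}
\vskip 10pt

\noindent Here we estimate the effect of the hard components of (4) on the terms of order $\rho_1^2\rho_2^2$. Let $\mu$ denote the soft scales $\ell$ and $1/d$. We ignore logarithms.

The longitudinal part of a hard component of $\ul\zeta$ is removed by a gauge rotation through an angle of order $\zeta/Q_T$. What remains evolves as $J_0(p\tau)$ or $J_1(p\tau)$. For $p\tau\gg1$ it is a sum of transverse waves
\begin{equation}
(p\tau)^{-1/2}\,{\rm Re}\big[\,C\,e^{i\ul p\cdot\ul x-ip\tau}\big], \tag{A.1}
\end{equation}
with slowly varying amplitudes $C\sim\zeta$. Transverse momentum is conserved after the collision, and the observed gluon is soft. Hard lines therefore enter an amplitude at least two at a time. An amplitude has at most three incoming lines at our order, so there are three cases.

(i) {\it Two hard lines merge into a soft one.} For $\tau\sim1/Q_T$ dimensional analysis gives a soft field strength of order $\zeta^2$. At later times the waves (A.1) carry a color current proportional to
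\begin{equation}
\frac1\tau\,(1,\ul p/p)\;{\rm Im}\,(C^*\times C), \tag{A.2}
\end{equation}
summed over polarizations. Acting for a time $1/\mu$, this also gives a field strength of order $\zeta^2$. The effect is that of an extra soft source $\delta E\sim\zeta^2$.

This source is in the adjoint representation and is built from Wilson lines within $1/Q_T$ of one point. Its average vanishes. It can contribute only when another Wilson line of the cross section lies within $1/Q_T$ of that point, which is the clustering used in Ref.~\cite{KR}. If $\delta E\sim\zeta_1\zeta_1$, the other line must carry the charge of quark 2, since both factors of $\rho_1$ are used. If $\delta E\sim\zeta_1\zeta_2$, the source already contains both charges. In either case a field of quark 1 and a field of quark 2 must meet within an area $1/Q_T^2$, and the term is power suppressed. For example,
\[
\Big\langle\Big|\int d^2x\,\delta E\Big|^2\Big\rangle\sim\frac1{Q_T^2}\int d^2x\,W_1^2W_2^2
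\sim\frac{\rho_1^2\rho_2^2}{Q_T^2d^2}.
\]

(ii) {\it Three hard lines merge into a soft one.} The extra line costs a factor $\zeta/Q_T$. The source is again adjoint and contains both charges, so the suppression found in (i) applies.

(iii) {\it Two hard lines and one soft line.} The hard pair can now be a color singlet, and no factor of area is lost. This is the current induced in the hard gluons by the soft field. At leading order in $1/p$ the field equation for (A.1) is $(D_\tau+\ul p\cdot\ul D/p)\,C=0$, with $D$ containing the soft field. This equation only rotates the color of $C$ along the ray. Color rotations commute with the cross product, so (A.2) becomes its unperturbed value rotated by the soft field. The unperturbed value is the adjoint quantity of case (i), and its average is zero. A mean current first appears at the next order in $1/p$, and is suppressed by $\mu/Q_T$.

At intermediate momenta, $\mu\ll p\ll Q_T$, the variance of the data differs from that of (7) by the fraction $p^2/Q_T^2$, according to (6). The effect of these modes is further suppressed by $\mu/p$, so they give no larger correction. The same counting shows that the hard components of the delta functions in (7) may be retained. Finally, for a smooth projectile, pairs with $d$ of order $1/Q_T$ or less give a relative correction of order $Q_P^2/Q_T^2$. All of these terms vanish in the black limit.

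\vskip 20pt
\noindent{\Large\bf Appendix B}
\vskip 10pt

\noindent Here we derive (26). By symmetry ${\cal J}=4\int_0^{\pi/2}d\psi\,(T_1+T_2)$, where $T_1$ and $T_2$ are the $\kappa$-integrals of the two terms of (21). We write $s=\sin\psi$ and drop terms which vanish with $\epsilon$. The basic integral is
\begin{equation}
\int_0^\infty\kappa\,d\kappa\,e^{-\epsilon\kappa}\cos\kappa x
=\frac{d}{dx}\,\frac{x}{x^2+\epsilon^2}=\frac{d^2}{dx^2}\ln\sqrt{x^2+\epsilon^2}. \tag{B.1}
\end{equation}

For $T_1$ let $f(z)=\theta(z-c)/(z^2+s^2)$. Then $df=\delta(z-c)\,dz-d\nu$, where $d\nu$ is a probability measure on $z>c$. Using (B.1) and integrating by parts in $z$ and $z'$,
\[
T_1=s^2\Big[-\ln\epsilon+2\int d\nu\,\ln(z-c)-\int d\nu\,d\nu'\,\ln|z-z'|\Big].
\]
Put $z=s\cot\theta$ with $0<\theta<\psi$. Then
\[
d\nu=\frac{\sin2\theta\,d\theta}{s^2},\qquad z-c=\frac{\sin(\psi-\theta)}{\sin\theta},\qquad
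|z-z'|=\frac{s\,|\sin(\theta-\theta')|}{\sin\theta\,\sin\theta'}.
\]
The terms in $\ln\sin\theta$ cancel, leaving $T_1=-s^2\ln(\epsilon s)+2P_1-P_2/s^2$, where
\begin{align*}
P_1&=\int_0^\psi d\theta\,\sin2\theta\,\ln\sin(\psi-\theta)=s^2\ln s-\psi sc-\frac{s^2}2,\\
P_2&=\int_0^\psi\!\!\int_0^\psi d\theta\,d\theta'\,\sin2\theta\,\sin2\theta'\,\ln|\sin(\theta-\theta')|\\
&=s^4\ln s-\frac{3s^4}4-\frac{\psi^2}4+\frac{\psi\sin4\psi}8-\frac{s^2c^2}4 .
\end{align*}
The first follows from an integration by parts with $\sin^2\theta-s^2=-\sin(\psi-\theta)\sin(\psi+\theta)$. The second follows from $dP_2/d\psi=2P_1\sin2\psi$. Collecting terms,
\begin{equation}
T_1=-s^2\ln\epsilon-\psi sc+\frac{\cos2\psi}4-\frac14\frac{d}{d\psi}(\psi^2\cot\psi),
\qquad \int_0^{\pi/2}d\psi\,T_1=-\frac\pi4\ln\epsilon-\frac\pi8. \tag{B.2}
\end{equation}

For $T_2$ let $h=\ln(1+\xi)/\xi$ and
\[
G(z)=\frac{z-c}{(z-c)^2+\epsilon^2}-\frac{z+c}{(z+c)^2+\epsilon^2}.
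\]
Since $2\sin\kappa c\,\sin\kappa z=\cos\kappa(z-c)-\cos\kappa(z+c)$, Eq.~(B.1) gives
\[
T_2=-c\int_c^\infty dz\,h\,\frac{dG}{dz}=-\frac12+c\int_0^\infty d\xi\,\dot h\,G
=-\frac12+2c^2\int_{2c\epsilon}^\infty\frac{d\xi}{\xi}\,\dot h .
\]
In the last step we used $G\to2c/\xi$, with $\epsilon$ acting as the cutoff $z-c>\epsilon$. Writing $h=\int_0^1d\lambda/(1+\lambda\xi)$, we have for small $\delta$
\[
\int_\delta^\infty\frac{d\xi}\xi\,\dot h=\int_0^1d\lambda\,\lambda\,[\ln(\lambda\delta)+1]=\frac12\ln\delta+\frac14 .
\]
With $\int_0^{\pi/2}d\psi\,c^2\ln2c=\pi/8$ this yields
\begin{equation}
T_2=-\frac12+c^2\Big[\ln(2c\epsilon)+\frac12\Big],\qquad
\int_0^{\pi/2}d\psi\,T_2=\frac\pi4\ln\epsilon. \tag{B.3}
\end{equation}
The logarithms cancel between (B.2) and (B.3), and ${\cal J}=-\pi/2$.

\end{document}
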